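\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\title{A short analysis of the triangle-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\dD}{\delta}
\newcommand{\DD}{\Delta}
\newcommand{\GG}{\Gamma}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\dr}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\maketitle

\begin{abstract}
In the triangle-free process, uniformly random edges are placed on $n$ vertices,
one at a time and never completing a triangle, until no further edge fits.
Bohman and Keevash, and independently Fiz Pontiveros, Griffiths and Morris,
showed that with high probability all degrees in the final graph are
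$(1+o(1))\sqrt{(n\log n)/2}$ and its independence number is at most
$(1+o(1))\sqrt{2n\log n}$. We give a short, self-contained proof of both results.
It follows just three statistics, each counting one-vertex extensions, and
controls them together through a single high moment. The upper bounds on the
degrees and on the independence number both come from one further inequality.
We also recover the description of the fixed graphs that the process is likely
to create.
\end{abstract}

\section{Introduction}

A random greedy process builds a graph with a prescribed property by making
random choices for as long as the property allows. Such processes are easy to
define and often produce good extremal examples, but following one to its end
can take a great deal of work. Our subject is the triangle-free process on the
vertex set $[n]$. Call a pair of vertices in a triangle-free graph \emph{closed}
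if the two vertices have a common neighbour, and \emph{open} if it is neither
closed nor an edge. Starting with no edges, the process repeatedly turns a
uniformly random open pair into an edge. We write $G$ for the graph obtained
when no open pair is left.

The process is due to Bollob\'as and Erd\H{o}s, and the first substantial results
on it are those of Erd\H{o}s, Suen and Winkler \cite{ESW}. Bohman \cite{B}
found the order of magnitude of the size and of the independence number of $G$.
This gave a second proof of Kim's lower bound \cite{Kim} on the Ramsey number
$R(3,k)$, which matches the upper bound of Ajtai, Koml\'os and Szemer\'edi
\cite{AKS} up to a constant factor. The asymptotic size of $G$ was then
determined by Bohman and Keevash \cite{BK} and by Fiz Pontiveros, Griffiths and
Morris \cite{FGM}. These are the only proofs that we know of, and both are long.
Each follows a hierarchy of ladder-shaped configurations, whose length grows as
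one approaches the end of the process, and supports it with estimates for
general rooted subgraph counts.

In this paper we prove the same results without either family of variables.
The main theorem is the following.

\begin{theo}[\cite{BK,FGM}] \label{edges}
With high probability, all degrees in $G$ are $(1+o(1))\sqrt{\tfrac12 n\log n}$,
and so $G$ has $\big(\tfrac{1}{2\sqrt2}+o(1)\big)n^{3/2}\sqrt{\log n}$ edges.
\end{theo}

\noindent
The argument for the upper bound also controls independent sets.

\begin{theo}[\cite{BK,FGM}] \label{indep}
With high probability, $\alpha(G) \le (1+o(1))\sqrt{2n\log n}$.
\end{theo}

\noindent
It follows that $R(3,k) \ge (\tfrac14-o(1))k^2/\log k$. The constant has since
been raised to $\tfrac13$ by Campos, Jenssen, Michelen and Sahasrabudhe
\cite{CJMS} and to $\tfrac12$ by Hefty, Horn, King and Pfender \cite{HHKP}, in
both cases by constructing a different graph. With a few more lines we also
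obtain the theorem of Bohman and Keevash on small subgraphs.

\begin{theo}[\cite{BK}] \label{subgraphs}
Fix a triangle-free graph $H$. If every subgraph of $H$ has at most twice as many
edges as vertices then $\PP(H \sub G) \to 1$. Otherwise $\PP(H \sub G) \to 0$.
\end{theo}

Two observations account for the brevity of the proof. First, as long as all open
pairs are being destroyed at nearly the same rate, a union bound shows that every
large vertex set spans nearly the expected number of edges. This already forces
the graph induced on the open neighbours of any vertex to mix rapidly. Second,
this mixing is enough to keep the errors in three basic statistics from growing
by more than a factor $n^{o(1)}$, provided that they are measured in an $\ell^m$
norm with $m$ a large constant.

Several ingredients come from earlier work. The statistics are taken from
\cite{B,BK}. The estimates of Sections \ref{sec:fixed} and \ref{sec:density} are
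variants of union bounds in \cite[Sections 3.3 and 7.1]{BK}, and we follow
\cite{B,BK,FGM} in treating separately the vertices with many neighbours in a
potential independent set. The importance of mixing inside open neighbourhoods
was recognised in \cite{FGM}, where it is deduced from subgraph counts; that
paper also uses a Lyapunov function, for its global variables. The closest
relative of our stability argument is in Keevash's recent work on triangle
removal \cite{Ke} (see also \cite{OAI}). There, mixing in vertex links and
averaging over stars give stability, in a norm of large fixed exponent, for the
deterministic equations that describe the last phase of that process. The mixing
in \cite{Ke} is supplied by existing concentration theorems for the earlier
phase, whereas here it is proved directly and used to establish the
concentration itself.

Section \ref{sec:overview} sets up the process in continuous time and states the
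main technical result, Theorem \ref{good}. Section \ref{sec:union} contains the
union bounds and the mixing lemma. In Section \ref{sec:moment} we prove Theorem
\ref{good}, and with it the lower bound in Theorem \ref{edges}. Section
\ref{sec:upper} proves Theorem \ref{indep} and the upper bound in Theorem
\ref{edges}, and Section \ref{sec:conclude} has some closing remarks.

\section{Overview of lower bound} \label{sec:overview}

Fix $0<\eps<1/10$ and let $n$ be large. We say that an event holds \emph{whp} if
it fails with probability $O(n^{-C})$ for every constant $C$; Theorems
\ref{edges} and \ref{indep} will be proved in this strong sense. Put
\[ L=\sqrt{\log n}, \qquad \dD=\ee^{-L}, \qquad T=L\sqrt{1/2-\eps}. \]
We use constantly that $1/\dD$ is larger than every fixed power of $L$, but is
still $n^{o(1)}$. For a time $t \ge 0$ let
\[ p=t/\sqrt n, \qquad q=\ee^{-t^2}, \qquad D=q\sqrt n. \]
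On the interval $[0,T]$ the function $D$ decreases from $\sqrt n$ to $n^\eps$.

We let each open pair become an edge at rate $1/D$, and write $G_t$ for the graph
at time $t$. All open pairs have the same rate, so the edges arrive in the order
of the triangle-free process, and $G_T \sub G$. One should think of $G_t$ as
having edge density $p$ and open pair density $q \approx (1-p^2)^n$.

\subsection{Variables}

We usually suppress $t$ from the notation. Let $A$ be the adjacency matrix of
$G_t$, let $N(u)$ be the neighbourhood of $u$, and let $O(u)$ be the set of $w$
for which $uw$ is open. Our three statistics are
\[ X_u=|O(u)|, \qquad Y_{uv}=|O(u)\cap N(v)|, \qquad X_{uv}=|O(u)\cap O(v)|. \]
The corresponding \emph{errors}, for a vertex $u$ and an ordered open pair $uv$,
are
\[ a_u=\frac{X_u}{nq}-1, \qquad b_{uv}=\frac{Y_{uv}-pX_u}{D},
\qquad c_{uv}=\frac{X_{uv}}{D^2}-1. \]
It matters that $Y_{uv}$ is compared with the random quantity $pX_u$.

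An open pair is \emph{destroyed} when it stops being open. Adding the open pair
$e=uv$ destroys exactly the pairs in
\[ C(e)=\{uv\}\cup\{uw: w\in O(u)\cap N(v)\}\cup\{vw: w\in O(v)\cap N(u)\}. \]
We have $e'\in C(e)$ if and only if $e\in C(e')$. Hence $uv$ is itself destroyed
at rate
\begin{equation} \label{eq:r}
|C(uv)|/D=2t+r_{uv}, \quad \text{where} \quad
r_{uv}=t(a_u+a_v)+b_{uv}+b_{vu}+1/D.
\end{equation}

\subsection{The stopping time and the main technical result}

Let $\sigma$ be the first time at which some error has absolute value at least
$\dD$, or some two vertices have at least $L^3$ common neighbours. If neither
happens before time $T$, let $\sigma=T$. For $t<\sigma$, every vertex $u$ and
every open pair $uv$ satisfy
\begin{equation} \label{eq:basic}
|r_{uv}|\le 2L\dD, \qquad |C(uv)|\le 2LD, \qquad X_u\le 2nq,
\qquad X_{uv}\le 2D^2.
\end{equation}

\begin{theo} \label{good}
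Whp $\sigma=T$.
\end{theo}

\subsection{Strategy}

The drift of each error involves an average of the $r_{uv}$, which can be about
$t$ times as large as the errors themselves. A direct use of Gronwall's inequality
therefore loses a factor $\exp(\Theta(T^2))$, a power of $n$ that we cannot
afford. However, the large term in the drift of $a$ has a favourable sign, and
the large term in the drift of $b$ is removed by mixing. What remains is, roughly,
\[ \|a\|'\lesssim\|b\|, \qquad \|b\|'\lesssim\|c\|, \qquad
\|c\|'\lesssim L\|a\|. \]
The factor $L$ occurs only once in this cycle of length three. The growth rate is
thus $O(L^{1/3})$, and the total loss is $\exp(O(L^{4/3}))=n^{o(1)}$.

\subsection{Drifts and concentration}

All our random processes $Z=(Z_t)_{t\le T}$ are adapted, bounded for fixed $n$,
and smooth between the arrivals of edges. Write $\DD_eZ$ for the jump that $Z$
would make if the open pair $e$ were added now, and define the \emph{drift}
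\[ \dr Z=\partial_tZ+D^{-1}\sum_{e\text{ open}}\DD_eZ. \]
We use the standard fact (Dynkin's formula) that $Z_t-\int_0^t\dr Z\,ds$ is a
martingale. By optional stopping, if $Z\ge0$, $\gamma\ge0$ is deterministic and
$\tau\le T$ is a stopping time, then
\begin{equation} \label{eq:gron}
\dr Z\le\gamma Z \text{ on } [0,\tau) \quad\text{implies}\quad
\EE Z_\tau\le\ee^{\gamma T}Z_0.
\end{equation}
In the same way, $\dr Z\ge-\gamma Z$ implies $\EE Z_\tau\ge\ee^{-\gamma T}Z_0$.
We need only one concentration inequality, a standard relative of Freedman's
\cite{F}.

\begin{lemma} \label{conc}
Suppose that $Z_0=0$, that $Z$ is constant between arrivals, and that always
$0\le\DD_eZ\le B$. Let $\Lambda_t=\int_0^t\dr Z\,ds$ and $x>0$. With probability
at least $1-2\ee^{-x}$ we have $|Z_t-\Lambda_t|\le\dD\Lambda_t+Bx/\dD$ for all
$t\le T$.
\end{lemma}

\begin{proof}
Let $\theta=\pm\dD$. As $\ee^{\theta y}-1\le(\theta+\theta^2)y$ for $y\in[0,1]$,
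the process $\exp\big((\theta Z-(\theta+\theta^2)\Lambda)/B\big)$ is a
non-negative supermartingale starting at $1$. It reaches $\ee^x$ with probability
at most $\ee^{-x}$.
\end{proof}

For example, $|N(u)|$ has drift $X_u/D=(1+a_u)\sqrt n$. Taking $B=1$ and $x=L^3$,
we see that whp
\begin{equation} \label{eq:deg}
(t-1)\sqrt n\le|N(u)|\le(t+1)\sqrt n
\quad\text{for all $u$ and all $t\le\sigma$.}
\end{equation}
Since $\eps$ is arbitrary, the lower bound in Theorem \ref{edges} follows from
\eqref{eq:deg} and Theorem \ref{good}.

\section{Union bounds and mixing} \label{sec:union}

\subsection{Fixed graphs and codegrees} \label{sec:fixed}

Let $F$ be a set of at most $L^4$ pairs, let $T'\in\{T,T+1\}$, and put
$\omega=(T'-t)/D$. Define $M=0$ if some pair of $F$ is closed, and otherwise
$M=\omega^j$, where $j$ is the number of open pairs in $F$. Thus $M=1$ when
$F\sub G_t$.

\begin{lemma} \label{fixed}
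We have $\EE M_\sigma\le(1+o(1))(T'/\sqrt n)^{|F|}$. In particular,
$\PP(F\sub G_\sigma)\le(1+o(1))(T/\sqrt n)^{|F|}$.
\end{lemma}

\begin{proof}
Suppose that $t<\sigma$ and no pair of $F$ is closed. Let $U$ be the union of the
sets $C(e)$ over the $j$ open pairs $e\in F$. Two of these sets share at most
$L^3+4$ pairs. Indeed, only four pairs meet both of two disjoint pairs, while a
member of $C(uv)\cap C(uw)$ either lies inside $\{u,v,w\}$ or joins $u$ to a
common neighbour of $v$ and $w$. So by \eqref{eq:r} and \eqref{eq:basic},
\[ \big|2tj-|U|/D\big|=O(jL\dD+j^2L^3/D)\le\sqrt\dD. \]
Adding a pair of $F$ changes $M$ to at most $\omega^{j-1}$, adding any other pair
of $U$ changes it to $0$, and adding a pair outside $U$ has no effect. As
$\omega'=2t\omega-1/D$, we get
\begin{equation} \label{eq:M}
\dr M\le j\omega^{j-1}(2t\omega-1/D)+(j\omega^{j-1}-|U|M)/D=(2tj-|U|/D)M.
\end{equation}
Now apply \eqref{eq:gron} with $\gamma=\sqrt\dD$.
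\end{proof}

\begin{lemma} \label{codeg}
Whp any two vertices have fewer than $L^3$ common neighbours in $G_\sigma$.
\end{lemma}

\begin{proof}
Let $j=\lceil L^3\rceil$. By Lemma \ref{fixed}, the expected number of copies of
$K_{2,j}$ in $G_\sigma$ is at most
$n^2\binom nj(T^2/n)^j\le n^2(\ee T^2/j)^j\le n^2(2/L)^{L^3}$.
\end{proof}

The same calculation gives Theorem \ref{subgraphs}, which is not used elsewhere.

\begin{proof}[Proof of Theorem \ref{subgraphs}, assuming Theorem \ref{good}]
Suppose first that $H$ has a subgraph $H'$ with $e(H')>2v(H')$, and choose $\eps$
with $(1/2-\eps)e(H')>v(H')$. Take $T'=T+1$. If $\sigma=T$ and a copy $F$ of $H'$
lies in $G$, then no pair of $F$ is closed at time $T$, so
$M_\sigma\ge n^{-\eps|F|}$. By Lemma \ref{fixed} and Markov's inequality, the
probability that this happens for some $F$ is at most
$n^{v(H')-(1/2-\eps)e(H')+o(1)}=o(1)$.

For the other case take $T'=T$ and $p=p(T)$. Every graph $F$ of bounded size has
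$\PP(F\sub G_T)\le(1+o(1))p^{|F|}$, by Lemma \ref{fixed} and Theorem \ref{good}.
If $F$ is triangle-free, modify $M$ by setting it to $0$ once an edge outside $F$
appears within $V(F)$. Until then, adding a pair of $F$ cannot close another, so
\eqref{eq:M} is an equality apart from a new loss of $O(M/D)$. Hence
$\dr M\ge-2\sqrt\dD M$ and $\EE M_\sigma\ge(1-o(1))p^{|F|}$. Since $M\le1$, and
$M_T=0$ unless $F\sub G_T$, Theorem \ref{good} gives
$\PP(F\sub G_T)=(1+o(1))p^{|F|}$. Consequently the number $Z$ of copies of $H$ in
$G_T$ satisfies
\[ \frac{\EE Z^2}{(\EE Z)^2}\le 1+o(1)
+O\Big(\sum_{H'\sub H,\ e(H')>0}n^{-v(H')}p^{-e(H')}\Big). \]
If $e(H')\le2v(H')$ for all $H'$ then each summand is at most $1/T$, and
Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Open pairs and edges in large sets} \label{sec:density}

For a set $F$ of pairs, let $Q_F$ be the number of them that are open. For a
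vertex set $S$, let $Q_S$ and $e(S)$ be the numbers of open pairs and of edges
inside $S$.

\begin{lemma} \label{opens}
Fix a set $F$ of pairs and $B,x>0$. Call an arrival \emph{large} if it destroys
more than $Bq$ pairs of $F$. The following hold with probability at least
$1-4\ee^{-x}$.
\begin{enumerate}
\item[(i)] $Q_F/q\ge(1-L\sqrt\dD)|F|-4Bx/\dD$ at every time $t\le\sigma$ such
that no arrival in $[0,t]$ is large.
\item[(ii)] If $B\ge2L\sqrt n$ then
$\big|Q_F/q-|F|\big|\le L\sqrt\dD\,|F|+4Bx/\dD$ at every time $t\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V^\pm=\ee^{\pm t\sqrt\dD}Q_F/q$, and let $Z^\pm$ be the total decrease in
$V^\pm$ at arrivals that are not large. The jumps of $Z^\pm$ are at most $2B$; we
assume the conclusion of Lemma \ref{conc} for both processes. Until the first
large arrival,
\[ V^\pm_t=|F|+\int_0^t(2s\pm\sqrt\dD)V^\pm_s\,ds-Z^\pm_t. \]
Before time $\sigma$ each open pair is destroyed at rate at most $2t+2L\dD$, so
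$(1+\dD)\dr Z^+\le(2t+\sqrt\dD)V^+$. Hence $V^+_t\ge|F|-2Bx/\dD$, which gives (i).

If $B\ge2L\sqrt n$ then by \eqref{eq:basic} no large arrival is possible up to
time $\sigma$. Every destruction now contributes to $Z^-$, and each open pair is
destroyed at rate at least $2t-2L\dD$, so $(1-\dD)\dr Z^-\ge(2t-\sqrt\dD)V^-$.
Hence $V^-_t\le|F|+2Bx/\dD$, which together with (i) gives (ii).
\end{proof}

\begin{lemma} \label{density}
Whp, at every time $t\le\sigma$,
\begin{equation} \label{eq:density}
\big|2e(S)-p|S|^2\big|\le\dD^{1/3}|S|^2/\sqrt n+\dD^{-2}|S|
\quad\text{for all } S\sub[n].
\end{equation}
\end{lemma}

\begin{proof}
Fix $S$ of size $k\ge1$ and let $x=kL^3$. Lemma \ref{opens}(ii) with
$B=2L\sqrt n$ gives
\[ Q_S/q=k^2/2+O\big(L\sqrt\dD\,k^2+L^4k\sqrt n/\dD\big). \]
The drift of $e(S)$ is $Q_S/D$, whose integral up to time $t$ is therefore
\[ pk^2/2+O\big(L^2\sqrt\dD\,k^2/\sqrt n+L^5k/\dD\big). \]
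Lemma \ref{conc} with $B=1$ now gives \eqref{eq:density} for $S$. The total
failure probability is at most $\sum_{k\ge1}6n^k\ee^{-kL^3}$.
\end{proof}

\subsection{Mixing in open neighbourhoods}

Fix an even integer $m\ge2$; implicit constants may depend on it. Put
\[ \GG_{vw}=(A_{vw}-p)/D, \qquad\text{so that}\qquad
b_{uv}=\sum_{w\in O(u)}\GG_{vw}. \]
The next lemma is deterministic. It converts \eqref{eq:density} into an operator
bound by decomposing vectors into level sets, in the spirit of Bilu and Linial
\cite{BL}.

\begin{lemma} \label{mix}
Suppose that $t<\sigma$ and \eqref{eq:density} holds at time $t$. Then for every
vertex $u$ and every $f:O(u)\to\mathbb R$,
\[ \sum_{v\in O(u)}\Big|\sum_{w\in O(u)}\GG_{vw}f_w\Big|^m
\le L^{-m}\sum_{w\in O(u)}|f_w|^m. \]
\end{lemma}

\begin{proof}
For $R,S\sub O(u)$ write $\GG(R,S)=\sum_{v\in R,\,w\in S}\GG_{vw}$ and
$\GG(S)=\GG(S,S)$. Since $|S|\le2nq=2D\sqrt n$ and $D\ge n^\eps$, the estimate
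\eqref{eq:density} gives $|\GG(S)|\le3\dD^{1/3}|S|$. From the identity
\[ 2\GG(R,S)=\GG(R\cup S)+\GG(R\cap S)-\GG(R\sm S)-\GG(S\sm R) \]
we deduce $|\GG(R,S)|=O(\dD^{1/3})\max\{|R|,|S|\}$. On the other hand, each
$v\in O(u)$ has $\sum_{w\in O(u)}|\GG_{vw}|\le(Y_{uv}+pX_u)/D\le4L$, so by
symmetry $|\GG(R,S)|\le4L\min\{|R|,|S|\}$. The geometric mean of these bounds,
with weights $1/m$ and $1-1/m$, yields
\begin{equation} \label{eq:sets}
|\GG(R,S)|=O(L\dD^{1/(3m)})\,|R|^{1-1/m}|S|^{1/m}.
\end{equation}

Now let $f\ge0$ have $\ell^m$ norm at most $1$. List its entries as
$f_1\ge f_2\ge\cdots$, followed by zeros, so that $f_i\le i^{-1/m}$. Then
$f=\sum_i(f_i-f_{i+1})1_{S_i}$, where $S_i$ consists of the first $i$ coordinates,
and
\[ \sum_i(f_i-f_{i+1})|S_i|^{1/m}=\sum_if_i\big(i^{1/m}-(i-1)^{1/m}\big)
\le\sum_{i\le n}1/i=O(L^2). \]
The same holds with $m/(m-1)$ in place of $m$. Splitting into positive and
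negative parts and using \eqref{eq:sets}, we obtain
$|\sum_{v,w}g_v\GG_{vw}f_w|=O(L^5\dD^{1/(3m)})\le1/L$ for all unit vectors
$f\in\ell^m$ and $g\in\ell^{m/(m-1)}$ on $O(u)$. The lemma follows by duality.
\end{proof}

\section{The moment estimate} \label{sec:moment}

In this section we prove Theorem \ref{good}. Give each vertex mass $1/n$ and each
ordered open pair mass $1/(n^2q)$. For functions on either of these spaces, let
$\langle\cdot,\cdot\rangle$ be the corresponding inner product and let
$\|f\|=\langle|f|^m,1\rangle^{1/m}$. Put $\zeta=n^{-\eps/3}$.

For $t<\sigma$ the open pairs with a given first vertex have total mass at most
$2/n$. So the space of pairs has mass at most $2$, and the functions
$uv\mapsto a_u$ and $uv\mapsto a_v$ have norm at most $2\|a\|$. In particular,
\eqref{eq:r} gives
\begin{equation} \label{eq:rnorm}
\|r\|=O(L\|a\|+\|b\|+\zeta).
\end{equation}

\subsection{Expected changes}

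The formulae for $b_{uv}$ and $c_{uv}$ still make sense after $uv$ is destroyed,
so their drifts are well defined. They can be computed exactly.

\begin{lemma} \label{drifts}
For every vertex $u$ and every open pair $uv$,
\begin{gather*}
\dr a_u=-\frac1{nq}\sum_{w\in O(u)}r_{uw}, \qquad
\dr b_{uv}=c_{uv}-a_u-\sum_{w\in O(u)}\GG_{vw}r_{uw}, \\
\dr c_{uv}=-\frac1{D^2}\sum_{w\in O(u)\cap O(v)}(r_{uw}+r_{vw}).
\end{gather*}
\end{lemma}

\begin{proof}
A vertex $w$ leaves $O(u)$ at rate $2t+r_{uw}$, while $1/q$ and $1/D$ have
logarithmic derivative $2t$. The terms $2t$ cancel, giving the first formula.

The same cancellation in $b_{uv}=\sum_{w\in O(u)}(A_{vw}-p)/D$ gives the sum in
the second formula. There are two further contributions. Adding $vw$ with
$w\in O(u)\cap O(v)$ increases $A_{vw}$ and leaves $O(u)$ unchanged, which
contributes $X_{uv}/D^2=1+c_{uv}$ in total. The growth of $p$ contributes
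$-X_u/(D\sqrt n)=-1-a_u$.

For the third formula, no arrival can destroy both $uw$ and $vw$, because $u$ and
$v$ are non-adjacent and have no common neighbour. So $w$ leaves $O(u)\cap O(v)$
at rate $4t+r_{uw}+r_{vw}$, while $1/D^2$ has logarithmic derivative $4t$.
\end{proof}

\subsection{Boundedness}

Next we show that the jumps are small enough for the chain rule to hold
approximately.

\begin{lemma} \label{chain}
For $t<\sigma$ and each $\xi\in\{a,b,c\}$,
\[ \dr\|\xi\|^m\le m\langle\xi^{m-1},\dr\xi\rangle+O(\|\xi\|^m+\zeta^m). \]
\end{lemma}

\begin{proof}
Let $Z$ be one of $a_u$, $b_{uv}$, $c_{uv}$. We claim that
\begin{equation} \label{eq:jumps}
D^{-1}\sum_e|\DD_eZ|=O(L^2) \qquad\text{and}\qquad |\DD_eZ|=O(L^3/D),
\end{equation}
with the one exception that $|\DD_{uv}b_{uv}|$ is only $O(L)$.

For the first bound, each of $X_u/(nq)$, $pX_u/D$, $Y_{uv}/D$ and $X_{uv}/D^2$ is
$O(L)$, and each vertex that they count is lost at rate $O(L)$. The only upward
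jumps are those of $Y_{uv}/D$, which contribute $X_{uv}/D^2\le2$. For the second
bound, an arrival changes $X_u$ and $X_{uv}$ by at most $2LD$, which suffices as
$D\le\sqrt n$. An arrival not containing $u$ changes $Y_{uv}$ by at most $2$. An
arrival $uz$ with $z\ne v$ can remove from $O(u)\cap N(v)$ only $z$ and common
neighbours of $z$ and $v$, so it changes $Y_{uv}$ by at most $L^3+1$. This proves
the claim.

Now let $\xi\in\{b,c\}$ and $Z=\xi_{uv}$. The term $Z^m/(n^2q)$ disappears from
$\|\xi\|^m$ when $uv$ is destroyed. So its contribution to $\dr\|\xi\|^m$ is
$1/(n^2q)$ times
\begin{equation} \label{eq:term}
-r_{uv}Z^m+mZ^{m-1}\partial_tZ
+D^{-1}\sum_{e\notin C(uv)}\big((Z+\DD_eZ)^m-Z^m\big).
\end{equation}
As $D\ge n^\eps=\zeta^{-3}$, the claim gives
\[ D^{-1}\sum_{e\in C(uv)}|\DD_eZ|=O(L^4/D)\le\zeta \qquad\text{and}\qquad
D^{-1}\sum_{e\notin C(uv)}|\DD_eZ|^j\le\zeta^j \quad (2\le j\le m). \]
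By the binomial theorem and $|r_{uv}|\le1$, the expression \eqref{eq:term} equals
\[ mZ^{m-1}\dr Z+\sum_{j=0}^mO(|Z|^{m-j}\zeta^j)=mZ^{m-1}\dr Z+O(Z^m+\zeta^m). \]
Summing over $uv$ proves the lemma for $b$ and $c$. The argument for $a$ is the
same, except that the masses are constant and no term disappears.
\end{proof}

\subsection{Trend}

Let $\tau$ be the smaller of $\sigma$ and the infimum of the times at which
\eqref{eq:density} fails. Put $\rho=L^{1/3}$ and
\[ \Phi=(\rho^2\|a\|)^m+(\rho\|b\|)^m+\|c\|^m+(\rho^2\zeta)^m. \]

\begin{lemma} \label{trend}
For $t<\tau$ we have $\dr\Phi\le O(\rho)\Phi$.
\end{lemma}

\begin{proof}
Write $\phi=\Phi^{1/m}$. Then $\|a\|$ and $\zeta$ are at most $\phi/\rho^2$, while
$\|b\|\le\phi/\rho$ and $\|c\|\le\phi$. By \eqref{eq:rnorm}, $\|r\|=O(\rho\phi)$.
We treat the three formulae of Lemma \ref{drifts} in turn.

First, $\langle a^{m-1},\dr a\rangle=-(n^2q)^{-1}\sum_{uw}a_u^{m-1}r_{uw}$, where
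the sum is over ordered open pairs. Substitute \eqref{eq:r}. Since $m-1$ is odd,
\[ \sum_{uw}a_u^{m-1}(a_u+a_w)
=\tfrac12\sum_{uw}(a_u^{m-1}+a_w^{m-1})(a_u+a_w)\ge0, \]
so the term containing $t$ can be discarded. H\"older's inequality applied to the
rest gives
\[ \langle a^{m-1},\dr a\rangle\le O\big(\|a\|^{m-1}(\|b\|+\zeta)\big)
=O(\rho)(\phi/\rho^2)^m. \]

Second, apply Lemma \ref{mix} with $f_w=r_{uw}$ and sum over $u$. This gives
$\|\dr b\|\le\|c\|+2\|a\|+\|r\|/L=O(\phi)$, and so
\[ \langle b^{m-1},\dr b\rangle\le\|b\|^{m-1}\|\dr b\|=O(\rho)(\phi/\rho)^m. \]

Third, the sum in $\dr c_{uv}$ runs over at most $2D^2$ vertices $w$, so by
convexity $|\dr c_{uv}|^m=O(D^{-2})\sum_w(r_{uw}^m+r_{vw}^m)$. Each open pair lies
in at most $2D^2$ triangles of open pairs, so summing over $uv$ gives
$\|\dr c\|=O(\|r\|)$, and
\[ \langle c^{m-1},\dr c\rangle\le\|c\|^{m-1}\|\dr c\|=O(\rho)\phi^m. \]
Inserting the three estimates into Lemma \ref{chain} completes the proof.
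\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
At time $0$ we have $a_u=-1/n$, $b_{uv}=0$ and $c_{uv}=-2/n$, so
$\Phi_0=O((\rho^2\zeta)^m)$. By Lemma \ref{trend} and \eqref{eq:gron},
\[ \EE\Phi_\tau\le\exp(O(L^{4/3}))\,\Phi_0=n^{-\eps m/3+o(1)}. \]
Suppose that the conclusions of Lemmas \ref{codeg} and \ref{density} hold, but
$\sigma<T$. Then $\tau=\sigma$, and some error has absolute value at least $\dD$
at this time, so $\Phi_\tau\ge\dD^m/n^2=n^{-2-o(1)}$. By Markov's inequality this
has probability at most $n^{2-\eps m/3+o(1)}$. The definition of $\sigma$ does
not involve $m$, so we may take $m$ as large as we like.
\end{proof}

\section{Independence number and upper bound} \label{sec:upper}

A set $K$ is unlikely to stay independent if it contains many open pairs. It can
have unusually few open pairs only if some vertices have many neighbours in $K$,
and the edges from those vertices to $K$ are themselves unlikely. We show that
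the second effect outweighs the first.

\subsection{Preliminaries}

Throughout this subsection $K$ denotes a vertex set whose size $k$ satisfies
$\sqrt n\le k\le2L\sqrt n$. Let $h_z(t)$ be the number of neighbours of $z$ in
$K$ at time $t$, and let
\[ J(K)=\{z\in[n]:h_z(T)\ge\dD^4\sqrt n\}. \]
We know that whp $\sigma=T$ and that \eqref{eq:deg} and the conclusions of Lemmas
\ref{codeg} and \ref{density} hold. We use these facts only in deterministic
deductions; the probability estimates below are not conditioned on them.

\begin{lemma} \label{holes}
Whp, for every $K$, the set $J=J(K)$ satisfies $|J|\le\dD^{-7}$,
$\sum_{z\in J}h_z(T)\le2k$ and
\[ 2Q_K/q\ge k^2-\sum_{z\in J}h_z(t)^2-n \quad\text{for all } t\le T. \]
\end{lemma}

\begin{proof}
By \eqref{eq:density} at time $T$, every set $U$ of at most $k$ vertices has
\begin{equation} \label{eq:U}
\sum_{z\in U}h_z(T)\le2e(K\cup U)\le\dD^{-3}\sqrt n.
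\end{equation}
Hence $J_0=\{z:h_z(T)\ge n^{\eps/2}\}$ has fewer than $k$ elements, and
\eqref{eq:U} holds with $U=J_0$. As $J\sub J_0$, it follows that
$|J|\le\dD^{-7}$ and $\sum_{z\in J_0\sm J}h_z(T)^2\le\dD n$. The codegree bound
then gives $\sum_{z\in J}h_z(T)\le k+|J|^2L^3\le2k$.

For $t\le T$, let $F$ be the set of pairs in $K$ that have no common neighbour in
$J_0$ at time $t$. Then
\[ 2|F|\ge k^2-k-\sum_{z\in J}h_z(t)^2-\dD n. \]
The set $F$ is determined by $K$ and the list of at most $\dD^{-3}\sqrt n$
ordered edges from $J_0$ to $K$. So it belongs to a deterministic family of
$\exp(n^{1/2+o(1)})$ sets. Whp the conclusion of Lemma \ref{opens}(i) holds for
every set in this family, with $B=3n^{1/2-\eps/2}$ and $x=n^{1/2+\eps/4}$.

No arrival in $[0,t]$ is large for our $F$. Indeed, if adding $zv$ closes a pair
$vw\in F$, then $z$ is a common neighbour of $v$ and $w$. Thus $z\notin J_0$,
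which leaves fewer than $n^{\eps/2}$ choices for $w$. Allowing for both ends of
the new edge and for the edge itself, at most $3n^{\eps/2}=Bq(T)$ pairs of $F$
are destroyed. Therefore, at time $t$,
\[ Q_K/q\ge Q_F/q\ge|F|-L\sqrt\dD\,k^2-4Bx/\dD=|F|-o(n). \qedhere \]
\end{proof}

Both upper bounds will follow from the next inequality.

\begin{lemma} \label{key}
Whp every $K$ that is independent in $G_T$ satisfies
\begin{equation} \label{eq:key}
\frac{Tk^2}{\sqrt n}+3\sum_{z\in J(K)}\int_0^Tt\,h_z(t)\,dt\le(L^2+3L)k.
\end{equation}
\end{lemma}

\begin{proof}
Fix $K$ and an arbitrary set $J\sub[n]\sm K$ with $|J|\le\dD^{-7}$. Let
\[ W_t=\int_0^t\frac{Q_K}{D}\,ds+\sum_i(T^2-s_i^2), \]
where the $s_i$ are the arrival times in $[0,t]$ of the edges between $J$ and $K$.
Let $Z_t=\exp(W_t)$ if $K$ is independent in $G_t$, and $Z_t=0$ otherwise. Edges
arrive inside $K$ at rate $Q_K/D$, which exactly cancels the contribution of the
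integral to $\dr Z$. Each open pair between $J$ and $K$ contributes at most
$Z\ee^{T^2-t^2}/D=Zn^{-\eps}$. So by \eqref{eq:gron},
\[ \EE Z_T\le\exp(T|J|kn^{-\eps})\le\ee^k. \]
For given $k$ there are at most $(\ee\sqrt n)^k$ choices of $K$ and at most
$\ee^k$ choices of $J$. By Markov's inequality, with probability at least
$1-\ee^{-k}$ all of them have $Z_T\le n^{k/2}\ee^{4k}$. Summing over
$k\ge\sqrt n$, whp $2W_T\le(L^2+8)k$ for all such $K$ and $J$ with $K$
independent in $G_T$.

If $K$ is independent then $J(K)$ is disjoint from $K$, so by Lemma \ref{holes}
we may take $J=J(K)$. We have $T^2-s_i^2=\int_{s_i}^T2t\,dt$, and
$h_z(t)\le(t+1)\sqrt n$ by \eqref{eq:deg}. So Lemma \ref{holes} gives
\begin{align*}
2W_T&=\int_0^T\Big(\frac{2Q_K}{q\sqrt n}+4t\sum_{z\in J}h_z(t)\Big)dt
\ge\int_0^T\Big(\frac{k^2}{\sqrt n}-\sqrt n+(3t-1)\sum_{z\in J}h_z(t)\Big)dt \\
&\ge\frac{Tk^2}{\sqrt n}+3\sum_{z\in J}\int_0^Tt\,h_z(t)\,dt-3Tk.
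\end{align*}
As $3T+8\le3L$, this proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem \ref{indep}}

Discarding the sum in \eqref{eq:key} leaves
\[ k\le\frac{(L^2+3L)\sqrt n}{T}=(1+o(1))\sqrt{\frac{n\log n}{1/2-\eps}}. \]
The right-hand side is less than $\lfloor2L\sqrt n\rfloor$. So whp $G_T$ has no
independent set of size $\lfloor2L\sqrt n\rfloor$, and the bound applies to
$\alpha(G_T)$ itself. Since $\alpha(G)\le\alpha(G_T)$ and $\eps$ is arbitrary, the
theorem follows. \qed

\subsection{Proof of the upper bound in Theorem \ref{edges}}

Let $K$ be the neighbourhood of any vertex $u$ in the final graph $G$, and write
$|K|=\kappa\sqrt n$. This set is independent in $G$, and hence in $G_T$. By
\eqref{eq:deg} and the previous subsection, $T-1\le\kappa\le2L$, so
\eqref{eq:key} applies. At every time, all neighbours of $u$ lie in $K$. Thus
$h_u(t)\ge(t-1)\sqrt n$, and in particular $u\in J(K)$. Keeping only the term
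$z=u$ in \eqref{eq:key} and dividing by $\sqrt n$, we obtain
\[ T\kappa^2+T^3\le L^2\kappa+O(L^2). \]
Since $L^2=2T^2+2\eps L^2$, this rearranges to
\[ T(\kappa-T)^2\le2\eps L^2\kappa+O(L^2)\le5\eps L^3. \]
As $L/2\le T\le L/\sqrt2$, we conclude that
$\kappa\le(1/\sqrt2+\sqrt{10\eps})L$. This holds whp for all $u$ simultaneously,
and $\eps$ is arbitrary. \qed

\section{Concluding remarks} \label{sec:conclude}

The proof of Theorem \ref{good} needs very little from the choice of $T$. It is
enough that $D$ remains a positive power of $n$, because the random noise is then
polynomially small while its amplification is $n^{o(1)}$. This is why the list of
statistics does not grow as $\eps$ decreases; only the exponent $m$ does.

The papers \cite{BK,FGM} also give finer information on the intermediate graphs,
including much sharper error terms and estimates for general extension counts.
We have neither used nor reproved those estimates. It would be interesting to
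know whether a moment argument of the present kind can follow the $H$-free
process to its end for other graphs $H$. The first task would be to find the
right analogue of Lemma \ref{mix}.

\end{document}
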